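\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\def\d{\mathrm{d}}
\def\prob{\mathrm{Prob}}
\def\wa{\mathrm{wa}}
\def\us{\mathrm{us}}
\def\am{\mathrm{am}}
\def\CA{\mathcal{A}}
\def\CB{\mathcal{B}}
\def\CD{\mathcal{D}}
\def\CE{\mathcal{E}}
\def\CJ{\mathcal{J}}
\def\CN{\mathcal{N}}
\def\CQ{\mathcal{Q}}
\def\CS{\mathcal{S}}
\def\CT{\mathcal{T}}
\def\CX{\mathcal{X}}
\def\FB{\mathfrak{B}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
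\def\Z{\mathbb{Z}}
\def\lag{\langle}
\def\rag{\rangle}

\title[An entropy criterion for unique stationarity]{An entropy criterion for unique stationarity of Poisson boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Poisson boundaries that admit a uniquely stationary model, both for locally compact groups and for tracial von Neumann algebras. They are those that occur as a factor of every weakly amenable stationary system. When the entropy is finite, this means that no such system has smaller Furstenberg entropy. We thus obtain converses to rigidity theorems of Nevo--Sageev, Houdayer and Zhou. For a countable group, the criterion says that $H(\mu^{*n}*\eta)\geq H(\mu^{*n})+H(\eta)-o(n)$ uniformly in $\eta$. As applications, we prove unique stationarity for groups with rapid decay and for their von Neumann algebras, and we show that the entropy separation between uniquely stationary and amenable spaces can be strict.
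\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a locally compact second countable group and $\mu\in\prob(G)$ be an admissible measure. The Poisson boundary $(B,\nu_B)$ of $(G,\mu)$ is defined only as a measure space. It is called \emph{uniquely stationary} if it can be realized on a compact metrizable $G$-space that carries no other $\mu$-stationary probability measure. This holds in the classical examples, where $B$ is a flag variety or a Gromov boundary \cite{Fu63,Kai00}. It fails for every non-trivial boundary of an amenable group.

Let $(M,\tau)$ be a tracial von Neumann algebra with separable predual and $\varphi$ be a normal regular strongly generating hyperstate. Das and Peterson \cite{DP22} associated with $\varphi$ a noncommutative Poisson boundary $(M,\tau)\subset(\CB_\varphi,\zeta)$. It is called uniquely stationary if some weakly dense C$^*$-subalgebra containing $M$ carries only one stationary hyperstate \cite{Zh24}.

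Unique stationarity is the standing hypothesis of several rigidity theorems. Nevo and Sageev \cite[Theorem 9.2]{NS13} proved that a uniquely stationary Poisson boundary is a factor of every amenable $(G,\mu)$-space. Hartman and Kalantar \cite{HK24} observed that weak amenability suffices in such arguments (see Definition \ref{def wa}), and they derived maximal amenability results. Houdayer \cite{Hou24} proved a noncommutative version in connection with Connes' rigidity conjecture. Zhou \cite{Zh25} explained these results through Furstenberg entropy. Let $h_\us(\mu)$ be the supremum of the entropies of uniquely stationary spaces, and let $h_\wa(\mu)$ and $h_\am(\mu)$ be the infima of the entropies of weakly amenable and of amenable $(G,\mu)$-spaces. Then
\begin{equation}\label{chain}
h_\us(\mu)\leq h_\wa(\mu)\leq h_\am(\mu)\leq h_\mu(B,\nu_B),
\end{equation}
and the same holds for hyperstates \cite[Corollaries 4.8 and 4.9]{Zh25}.

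All these theorems start from a topological model and draw a measurable conclusion. To our knowledge, the model has so far come from the geometry of the particular group. In this paper, we prove that the measurable conclusion already forces a model to exist. The main results are as follows.

\begin{letterthm}[Theorem \ref{main}]\label{Thm A}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] the noncommutative Poisson boundary $(\CB_\varphi,\zeta)$ is uniquely stationary;
\item[(ii)] $(\CB_\varphi,\zeta)$ embeds in every weakly amenable $\varphi$-stationary W$^*$-extension of $(M,\tau)$.
\end{itemize}
If $h_\varphi(\CB_\varphi,\zeta)<\infty$, they are also equivalent to:
\begin{itemize}
\item[(iii)] $h_\wa(\varphi)=h_\varphi(\CB_\varphi,\zeta)$.
\end{itemize}
\end{letterthm}

The same proof gives the counterpart for locally compact groups.

\begin{letterthm}[Theorem \ref{main}]\label{Thm B}
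The following conditions are equivalent:
\begin{itemize}
\item[(i)] the Poisson boundary $(B,\nu_B)$ is uniquely stationary;
\item[(ii)] $(B,\nu_B)$ is a factor of every weakly amenable $(G,\mu)$-space.
\end{itemize}
If $h_\mu(B,\nu_B)<\infty$, they are also equivalent to:
\begin{itemize}
\item[(iii)] $h_\wa(\mu)=h_\mu(B,\nu_B)$.
\end{itemize}
When $G$ is countable and exact, weak amenability may be replaced by amenability in {\rm(ii)} and {\rm(iii)}.
\end{letterthm}

The new implication in both theorems is (ii)$\Rightarrow$(i). We deduce it from Theorem \ref{JK}, which characterizes unique stationarity for an arbitrary boundary. It can be viewed as a Jewett--Krieger theorem for boundaries.

For a countable group, $h_\wa(\mu)$ can be computed on the group itself. Write $H$ for the Shannon entropy and $h(\mu)=\lim_n H(\mu^{*n})/n$ for the asymptotic entropy. By \cite{KV83}, when $H(\mu)<\infty$, the Poisson boundary is trivial if and only if $h(\mu)=0$. The next theorem is a criterion of the same kind for unique stationarity.

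\begin{letterthm}[Theorem \ref{formula}]\label{Thm C}
Let $G$ be countable and $H(\mu)<\infty$. Then
$$h_\wa(\mu)=\lim_{n\to\infty}\frac1n\inf_\eta\big(H(\mu^{*n}*\eta)-H(\eta)\big),$$
where $\eta$ runs over the finitely supported probability measures on $G$. The Poisson boundary is uniquely stationary if and only if
$$H(\mu^{*n}*\eta)\geq H(\mu^{*n})+H(\eta)-o(n)\quad\mbox{uniformly in }\eta.$$
\end{letterthm}

In other words, a uniquely stationary model exists exactly when multiplying the position of the walk on the right by independent noise can never hide a linear amount of information about it. Approximating amenable actions by measures on the group, in order to minimize entropy, is an idea of Sayag and Shalom \cite{SS22}.

These criteria can be checked without knowing what the boundary is.

\begin{lettercor}[Corollaries \ref{RD for G} and \ref{RD for M}]\label{Cor D}
Let $G$ be a countable group with the rapid decay property.
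\begin{itemize}
\item[(i)] The Poisson boundary of every generating measure with finite entropy and finite logarithmic moment is uniquely stationary.
\item[(ii)] The noncommutative Poisson boundary of $L(G)$ is uniquely stationary for every regular strongly generating hyperstate given by finitely many elements of $\C[G]$.
\end{itemize}
\end{lettercor}

The rapid decay property passes to subgroups. It holds for hyperbolic groups, Coxeter groups, cocompactly cubulated groups, mapping class groups, $\tilde A_2$-groups and Artin groups of large type; see \cite{Cha17}. For several of these classes, geometric models were already known. The hyperstates in (ii) need not come from measures on $G$. Anderson-Sackaney, de Laat, Samei and Wiersma \cite{ALSW24} proved that amenable stationary spaces of rapid decay groups have maximal entropy, and related entropy characterizations of amenability appear in \cite{ALSW26,JLS26}. What is new in Corollary \ref{Cor D} is the existence of the model.

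Finally, the first inequality in (\ref{chain}) can be strict. In fact, a nonamenable group may have no non-trivial uniquely stationary boundary at all.

\begin{lettercor}[Corollary \ref{wreath}]\label{Cor E}
Let $\mu$ be a finitely supported generating measure on $F_2\wr\Z^3$. Whenever a compact metrizable $(F_2\wr\Z^3)$-space carries a unique $\mu$-stationary measure, this measure is invariant. Moreover,
$$0=h_\us(\mu)<h_\wa(\mu)=h_\am(\mu)<h(\mu).$$
\end{lettercor}

The proof of Theorems \ref{Thm A} and \ref{Thm B} follows the outline of the Jewett--Krieger theorem \cite{Jew70,Kri72,HR73}: an element of the boundary is corrected infinitely often, so that it becomes uniform at larger and larger scales. The classical corrections use Rokhlin towers, which are not available here. We obtain each correction from the minimax theorem, and we record uniformity at each scale by an operator convex inequality. Convexity then lets us glue the corrected element to the previous one along a quasi-central approximate unit.

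\section{Preliminaries}\label{Preliminaries}

\subsection{Two settings}
We treat the following settings simultaneously.
\begin{itemize}
\item[(G)] $G$ is a locally compact second countable group and $\mu\in\prob(G)$ is \textbf{admissible}: some convolution power of $\mu$ is absolutely continuous, and the support of $\mu$ generates $G$ as a semigroup. For countable $G$ we also say \textbf{generating}. We put $M=\C$.
\item[(M)] $(M,\tau)$ is a tracial von Neumann algebra with separable predual, and $\varphi=\sum_k\lag\,\cdot\,\hat z_k,\hat z_k\rag$ is a normal \textbf{regular strongly generating hyperstate} on $B(L^2(M))$. This means that $z_k\in M$, that $\sum_kz_k^*z_k=\sum_kz_kz_k^*=1$, and that the unital algebra generated by the $z_k$ is weakly dense in $M$. We put $G=\{e\}$.
\end{itemize}

An \textbf{object} is a unital C$^*$-algebra $A\supset M$ with a point-norm continuous action of $G$. If $G$ acts continuously on a von Neumann algebra $\CA\supset M$, the elements with norm continuous orbit map form a weakly dense object $\CA^c$. Of course $\CA^c=\CA$ when $G$ is discrete, and in particular in setting (M). A \textbf{morphism} is a $G$-equivariant ucp map that is the identity on $M$. Morphisms are $M$-bimodular.

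An \textbf{elementary operator} is a map of the form
$$x\mapsto\int_Gg\cdot x\,\d\kappa(g)\ \mbox{ in (G)},\qquad x\mapsto\sum_{k=1}^na_kxb_k\ \mbox{ in (M)},$$
where $\kappa$ is a compactly supported complex measure and $a_k,b_k\in M$. We call it \textbf{positive} if $\kappa\geq0$, respectively if $a_k=b_k^*$. Elementary operators act on every object and commute with morphisms. They are normal on all the von Neumann algebras considered below.

\subsection{Stationary extensions}
A \textbf{hyperstate} on an object is a state $\omega$ with $\omega|_M=\tau$. In setting (G), this is just a state. Convolution with $\mu$ or $\varphi$ gives a new hyperstate
$$P\omega(x)=\int_G\omega(g^{-1}\cdot x)\,\d\mu(g),\quad\mbox{respectively}\quad P\omega(x)=\sum_k\omega(z_k^*xz_k),$$
and $\omega$ is \textbf{stationary} if $P\omega=\omega$. For all $n\geq1$ and $\delta>0$, there is a positive elementary operator $E$ such that
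\begin{equation}\label{truncation}
\Big\Vert\omega\circ E-\frac1n\sum_{j=1}^nP^j\omega\Big\Vert\leq\delta\quad\mbox{for every hyperstate }\omega.
\end{equation}
To see this, truncate the integrals or series. The discarded part is a positive functional whose value at $1$ does not depend on $\omega$. In particular, $P$ is weak$^*$ continuous on hyperstates, and every cluster point of $\frac1n\sum_{j=1}^nP^j\omega$ is stationary.

A \textbf{stationary extension} $(\CA,\varphi_\CA)$ is a von Neumann algebra $\CA\supset M$ with a continuous $G$-action and a normal faithful stationary hyperstate. We require $\CA$ to be commutative in setting (G). Unless stated otherwise, $\CA$ has separable predual. Thus stationary extensions are the algebras $L^\infty(Y,\nu_Y)$ of $(G,\mu)$-spaces in setting (G), and the $\varphi$-stationary W$^*$-extensions in setting (M). An \textbf{embedding} is a state preserving normal $*$-homomorphism that is a morphism. In setting (G), it corresponds to a factor map in the opposite direction.

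The following standard construction turns stationary hyperstates into stationary extensions.

\begin{lemma}\label{completion}
Let $\psi$ be a stationary hyperstate on an object $A$, assumed commutative in setting {\rm(G)}. Let $(\pi,\xi)$ be its GNS representation, and let $p\in\pi(A)''$ be the support of the vector state $\tilde\psi$ of $\xi$.
\begin{itemize}
\item[(i)] $A_\psi=p\pi(A)''p$, with the state $\tilde\psi$, is a possibly non-separable stationary extension, and $x\mapsto p\pi(x)p$ is a state preserving morphism $A\to A_\psi$.
\item[(ii)] $A_\psi$ contains a separable stationary extension that is the range of a state preserving $G$-equivariant conditional expectation. In setting {\rm(G)}, it contains all the Radon--Nikodym derivatives of $\psi$.
\end{itemize}
\end{lemma}
\begin{proof}
In setting (G), $p=1$ and $A_\psi=L^\infty(\Sigma,\psi)$, where $\Sigma$ is the spectrum of $A$. Some convex combination $\bar\mu$ of powers of $\mu$ is equivalent to Haar measure. Hence $g\psi=(\delta_g*\bar\mu)*\psi$ is absolutely continuous with respect to $\psi$ and is norm continuous in $g$. This gives (i). For (ii), take the von Neumann subalgebra generated by the derivatives $\d g\psi/\d\psi$. It is separable, and it is $G$-invariant by the cocycle identity. The conditional expectation onto it is equivariant because the derivatives are measurable with respect to it.

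In setting (M), the stationarity equation extends to $\pi(A)''$ by normality. Iterating it and evaluating at $1-p$ gives $(1-p)\pi(w)\xi=0$ for every word $w$ in the $z_k$. These words span a dense subspace of $L^2(M)$, so $(1-p)\pi(z)\xi=0$ for all $z\in M$. The range of $p$ is the closure of $\pi(A)'\xi$. Hence $(1-p)\pi(z)p=0$ for all $z\in M$, that is, $p$ commutes with $\pi(M)$. The $*$-homomorphism $z\mapsto p\pi(z)$ preserves normal faithful states, so it is normal and injective. This gives (i). For (ii), take the von Neumann algebra generated by the translates of $M$ under the modular group, and apply Takesaki's theorem.
\end{proof}

\subsection{Poisson boundaries}
We write $(\CN,\zeta)$ for the Poisson boundary, that is, for $L^\infty(B,\nu_B)$ or $(\CB_\varphi,\zeta)$. It is a stationary extension. The Poisson transform identifies $\CN$, as an operator system, with the bounded harmonic functions on $G$, respectively with the harmonic operators on $L^2(M)$ \cite{Fu63,BS06,DP22}. The transform of $x\in\CN$ is the function $g\mapsto\zeta(g^{-1}\cdot x)$, respectively the operator with coefficients $(\hat a,\hat b)\mapsto\zeta(b^*xa)$. We only need two consequences.
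\begin{itemize}
\item[(P1)] The functionals $\zeta\circ L$, with $L$ elementary, are norm dense in $\CN_*$.
\item[(P2)] For every object $A$, the map $\Phi\mapsto\zeta\circ\Phi$ is a bijection from the morphisms $A\to\CN$ onto the stationary hyperstates on $A$.
\end{itemize}
The first follows from injectivity of the transform and the Hahn--Banach theorem. For the second, the same formulas with a stationary hyperstate in place of $\zeta$ define a morphism from $A$ to the harmonic functions or operators, and uniqueness follows from (P1).

A \textbf{boundary} is a $G$-invariant von Neumann subalgebra $M\subset\CX\subset\CN$. We put $\Vert x\Vert_\zeta=\zeta(x^*x)^{1/2}$.

\begin{definition}\label{def us}
A boundary $\CX$ is \textbf{uniquely stationary} if there is a weakly dense object $\CX_0\subset\CX^c$, separable in setting {\rm(G)}, on which $\zeta$ is the only stationary hyperstate.
\end{definition}

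By (P2), the condition on $\CX_0$ says that the inclusion is the only morphism $\CX_0\to\CN$. In setting (G), the spectrum of $\CX_0$ is a compact metrizable model with a unique stationary measure, and every such model gives an algebra $\CX_0$ by restriction to the support. So Definition \ref{def us} agrees with \cite[Definition 4.5]{Zh25}.

\begin{definition}[\cite{HK24,Zh24}]\label{def wa}
A stationary extension $\CA$ is \textbf{weakly amenable} if every object admits a morphism into $\CA$.
\end{definition}

Amenability implies weak amenability; see \cite[Definition 4.7]{Zh25}. Every object has a stationary hyperstate, so $\CN$ is weakly amenable by (P2).

For countable $G$, every object admits a morphism into $\ell^\infty(G)$. Hence $(Y,\nu_Y)$ is weakly amenable if and only if there is a morphism $\Psi:\ell^\infty(G)\to L^\infty(Y)$. If $G$ is also exact, its action on $\beta G$ is topologically amenable \cite[Theorem 5.1.7]{BO08}. Applying $\Psi$ to the finitely supported Reiter functions of that action shows that $Y$ is amenable. Thus the two notions coincide for countable exact groups.

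\subsection{Entropy}\label{entropy}
The Furstenberg entropy of a $(G,\mu)$-space and of a $\varphi$-stationary W$^*$-extension are
\begin{align*}
h_\mu(Y,\nu_Y)&=-\int_G\int_Y\log\frac{\d g^{-1}\nu_Y}{\d\nu_Y}\,\d\nu_Y\,\d\mu(g),\\
h_\varphi(\CA,\varphi_\CA)&=-\varphi(e_M\log\Delta_\CA\,e_M).
\end{align*}
Here $\Delta_\CA$ is the modular operator and $e_M$ is the projection onto $L^2(M)$. We write $h(\CA)$ for either quantity, and $h_\wa$ for its infimum over the weakly amenable stationary extensions. We use the following known facts.
\begin{itemize}
\item[(E1)] If $\CA_1$ embeds in $\CA_2$, then $h(\CA_1)\leq h(\CA_2)\leq h(\CN)$. If $h(\CA)=h(\CN)<\infty$, then $\CN$ embeds in $\CA$. See \cite[Theorem 4.4]{FG10} and \cite[Theorems A and B, Corollaries 4.3 and 4.4]{Zh25}.
\item[(E2)] Replacing $\mu$ or $\varphi$ by its $n$-th convolution power multiplies $h(\CA)$ by $n$. See \cite{KV83} and \cite[Corollary 5.11]{DP22}.
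\item[(E3)] If $G$ is countable and $H(\mu)<\infty$, then $h(\CN)=h(\mu)$ \cite{KV83}. Let $H(\varphi)$ be the von Neumann entropy of the density operator of $\varphi$. If $H(\varphi)<\infty$, then $h(\CN)=\lim_nH(\varphi^{*n})/n$ \cite{DP22,Zh23}.
\end{itemize}

\subsection{Minimax and approximate units}
Let $K$ be a compact convex set and $C$ be a convex set. Suppose that $u:K\times C\to\mathbb R$ is continuous and concave in the first variable, and convex in the second. The \textbf{minimax theorem} \cite{Fan53} states that $\max_K\inf_Cu=\inf_C\max_Ku$.

Let $D$ be a separable C$^*$-algebra with a continuous $G$-action, and $J\subset D$ be an invariant closed ideal. Then $J$ has an approximate unit $(e_n)$ of positive contractions such that
\begin{equation}\label{quasicentral}
\Vert[e_n,a]\Vert\to0\ \ (a\in D),\qquad\sup_{g\in K}\Vert g\cdot e_n-e_n\Vert\to0\ \ (K\subset G\mbox{ compact}).
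\end{equation}
This is due to Arveson \cite{Arv77} and Akemann--Pedersen \cite{AP77}, and to Kasparov \cite[Lemma 1.4]{Kas88} in the equivariant case.

\section{Proofs of main results}

Fix a boundary $\CX\subset\CN$. Let $\FB$ be the set of self-adjoint contractions in $\CX^c$, and $\CE$ be the set of morphisms $\CX^c\to\CN$. The set $\CE$ is convex, is compact for pointwise weak$^*$ convergence, and contains the inclusion. For $\Phi\in\CE$ and self-adjoint $x,y\in\CX^c$, put
\begin{equation}\label{def d}
\begin{aligned}
d_\Phi(y,x)&=\zeta\big(\Phi(y^2)-x\Phi(y)-\Phi(y)x+x^2\big)\\
&=\zeta\big(\Phi(y^2)-\Phi(y)^2\big)+\Vert\Phi(y)-x\Vert_\zeta^2,
\end{aligned}
\end{equation}
and $d(y,x)=\sup_{\Phi\in\CE}d_\Phi(y,x)$.

Both terms in the second line are nonnegative. So $d_\Phi$ is a nonnegative quadratic form in the pair $(y,x)$, and is therefore jointly convex. It vanishes exactly when $\Phi(y)=x$ and $y$ is in the multiplicative domain of $\Phi$. By the first line, $d_\Phi(y,x)$ is affine and continuous in $\Phi$. Taking for $\Phi$ the inclusion gives
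\begin{equation}\label{d dominates}
\Vert y-x\Vert_\zeta^2\leq d(y,x).
\end{equation}

Our goal is to find many elements with $d(x,x)=0$. We start from the following assumption, in which the approximating element may depend on $\Phi$:
\begin{equation}\tag{R}\label{R}
\inf_{y\in\FB}d_\Phi(y,x)=0\quad\mbox{for all }\Phi\in\CE\mbox{ and }x\in\FB.
\end{equation}

It is convenient to encode approximations as elements of a C$^*$-algebra. Let $\CS=\ell^\infty(\N,\CX^c)$, and view $\CX^c\subset\CS$ as the constant sequences. A sequence $(\Phi_i)$ in $\CE$ and a free ultrafilter $\mathcal U$ on $\N$ define a $G$-equivariant ucp map
$$\Theta:\CS\to\CN,\qquad\Theta(f)=\mathrm{w}^*\mbox{-}\lim_{i\to\mathcal U}\Phi_i(f_i),$$
which is the identity on $M$. Let $\tilde\CD$ be the set of $f\in\CS$ that lie in the multiplicative domain of every such $\Theta$, and for which $\Theta(f)$ does not depend on $\Theta$. Denote this common value by $\varpi(f)$. Then $\tilde\CD$ is a $G$-invariant C$^*$-algebra containing $M$, and $\varpi:\tilde\CD\to\CX$ is an equivariant $*$-homomorphism. Let $\CD\subset\tilde\CD$ be the C$^*$-subalgebra of elements with norm continuous orbit map, and let $\CJ=\CD\cap\ker\varpi$.

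\begin{lemma}\label{lifting}
Let $x\in\FB$.
\begin{itemize}
\item[(i)] A self-adjoint $f\in\CS$ lies in $\tilde\CD$ with $\varpi(f)=x$ if and only if $d(f_i,x)\to0$.
\item[(ii)] If $0\leq a\leq1$ belongs to $\CJ$, then $a^{1/2}xa^{1/2}\in\CJ$.
\item[(iii)] If {\rm(\ref{R})} holds, then $x=\varpi(f)$ for some self-adjoint contraction $f\in\CD$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By the first line of (\ref{def d}),
$$\lim_{i\to\mathcal U}d_{\Phi_i}(f_i,x)=\zeta\big(\Theta(f^2)-\Theta(f)^2\big)+\Vert\Theta(f)-x\Vert_\zeta^2.$$
The left side vanishes for all $(\Phi_i)$ and $\mathcal U$ exactly when $d(f_i,x)\to0$. Since $\zeta$ is faithful, the right side vanishes exactly when $\Theta(f)=x$ and $f$ is in the multiplicative domain of $\Theta$.

(ii) The element $w=a^{1/2}xa^{1/2}$ has a continuous orbit map and satisfies $w^2\leq a$. Hence $\Theta(w)^2\leq\Theta(w^2)=0$ for every $\Theta$.

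(iii) The minimax theorem and (\ref{R}) give
$$\inf_{y\in\FB}d(y,x)=\max_{\Phi\in\CE}\inf_{y\in\FB}d_\Phi(y,x)=0.$$
By (i), there is a self-adjoint contraction $f\in\tilde\CD$ with $\varpi(f)=x$. If $G$ is discrete, we are done.

In general, let $\kappa\in C_c(G)$ be a probability density and put $\kappa*y=\int\kappa(g)\,g\cdot y\,\d g$. The sequence $(\kappa*f_i)\in\CS$ has a continuous orbit map. By convexity,
$$d(\kappa*f_i,\kappa*x)\leq\int_G\kappa(g)\,d(g\cdot f_i,g\cdot x)\,\d g.$$
The integrand tends to $0$ for each $g$, by (i) and the equivariance of $\varpi$. Dominated convergence and (i) show that $\kappa*x\in\varpi(\CD)$. Since $\varpi(\CD)$ is a C$^*$-algebra, it contains $x$. Finally, self-adjoint contractions lift to self-adjoint contractions.
\end{proof}

A bound on $d(y,x)$ involves non-normal maps, so it need not survive strong limits in $y$. The next two lemmas replace it by an operator inequality, which does survive. For $\delta>0$, call a positive elementary operator $E$ \textbf{$\delta$-averaging} if $\Vert\psi\circ E-\psi\Vert\leq\delta$ for every stationary hyperstate $\psi$ on $\CX^c$. These operators form a convex set, which contains the operators of (\ref{truncation}).

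\begin{lemma}\label{HB}
Let $a\in\CX^c$ be self-adjoint, and assume that $\psi(a)<c$ for every stationary hyperstate $\psi$ on $\CX^c$. Then for every $\delta>0$, there exist a $\delta$-averaging operator $E$ and a self-adjoint $m\in M$ such that $E(a)\leq m$ and $\tau(m)<c$.
\end{lemma}
\begin{proof}
Suppose not. Then the convex set of all elements $m-E(a)$, with $\tau(m)<c$ and $E$ $\delta$-averaging, misses the open cone of positive invertible elements. By the Hahn--Banach theorem, there is a state $\omega$ on $\CX^c$ with $\omega(m)\leq\omega(E(a))$ for all such $m$ and $E$.

We may add to $m$ any self-adjoint element of trace zero, so $\omega|_M=\tau$. It follows that $\omega(E(a))\geq c$ for every $\delta$-averaging $E$. Applying (\ref{truncation}) with arbitrarily small errors, we get $\frac1n\sum_{j=1}^nP^j\omega(a)\geq c$ for all $n$. A cluster point of these averages is a stationary hyperstate $\psi$ with $\psi(a)\geq c$, which is a contradiction.
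\end{proof}

A \textbf{constraint} is a map on self-adjoint elements of the form
$$C(y)=E(y^2)-L(y)-m,$$
where $E$ is a positive elementary operator, $L$ is a $*$-preserving elementary operator and $m=m^*\in M$. Constraints make sense on every object and commute with morphisms that are $*$-homomorphisms. The inequality $C(y)\leq0$ passes to bounded strong limits in $\CX$.

\begin{lemma}\label{certificate}
Let $x,y_0\in\FB$ satisfy $d(y_0,x)<\epsilon$. Then there is a constraint $C$ such that $C(y_0)\leq-\epsilon$, and such that every $y\in\FB$ with $C(y)\leq0$ satisfies $d(y,x)\leq5\epsilon$.
\end{lemma}
\begin{proof}
By (P1), there is an elementary operator $L$ with
$$|\zeta(xw+wx)-\zeta(L(w))|\leq\epsilon\Vert w\Vert\quad(w\in\CN).$$
Averaging $L$ with $w\mapsto L(w^*)^*$, we may assume that $L$ preserves adjoints. Put $Q(y)=y^2-L(y)+\zeta(x^2)1$. Every $\Phi\in\CE$ commutes with $L$, so
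\begin{equation}\label{Q vs d}
|\zeta(\Phi(Q(y)))-d_\Phi(y,x)|\leq\epsilon\quad(y\in\FB).
\end{equation}
By (P2), $\psi(Q(y_0))<2\epsilon$ for every stationary hyperstate $\psi$.

Choose $\delta>0$ with $\delta\Vert Q(y)\Vert\leq\epsilon$ for all $y\in\FB$. Lemma \ref{HB} gives a $\delta$-averaging $E$ and $m\in M$ with $E(Q(y_0))\leq m$ and $\tau(m)<2\epsilon$. Then
$$C(y)=E(Q(y))-m-\epsilon$$
is a constraint with $C(y_0)\leq-\epsilon$. If $y\in\FB$ and $C(y)\leq0$, then every stationary hyperstate $\psi$ satisfies
$$\psi(Q(y))\leq\psi(E(Q(y)))+\epsilon\leq\tau(m)+2\epsilon\leq4\epsilon.$$
By (\ref{Q vs d}), $d(y,x)\leq5\epsilon$.
\end{proof}

The following lemma is the key step. It improves the approximation without breaking the constraints already imposed.

\begin{lemma}\label{gluing}
Assume {\rm(\ref{R})}. Let $x\in\FB$ and $\theta>0$, and let $C_1,\dots,C_k$ be constraints with $C_j(x)\leq-2\theta$. Then for every $\epsilon>0$ and every compact $K\subset G$, there is $y\in\FB$ such that
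\begin{itemize}
\item[(i)] $d(y,x)<\epsilon$;
\item[(ii)] $C_j(y)\leq-\theta$ for $1\leq j\leq k$;
\item[(iii)] $\Vert g\cdot y-y\Vert\leq\Vert g\cdot x-x\Vert+\epsilon$ for $g\in K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f\in\CD$ be given by Lemma \ref{lifting}(iii). Since $\varpi(C_j(f))=C_j(x)$, the positive parts $r_j=(C_j(f)+2\theta)_+$ belong to $\CJ$.

Let $D\subset\CD$ be the separable unital $G$-invariant C$^*$-algebra generated by $f$ and by the finitely many elements of $M$ that occur in the $C_j$. Let $(e_n)$ be an approximate unit of $\CJ\cap D$ as in (\ref{quasicentral}). Put $s_n=(1-e_n)^{1/2}$ and $t_n=e_n^{1/2}$, and define
$$v_n=s_nfs_n+t_nxt_n\in\CS.$$
This is a self-adjoint contraction. By Lemma \ref{lifting}(ii), $v_n\in\CD$ and $\varpi(v_n)=x$. The map $(a,b)\mapsto s_nas_n+t_nbt_n$ is ucp, so Kadison's inequality gives
\begin{equation}\label{Kadison}
v_n^2\leq s_nf^2s_n+t_nx^2t_n.
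\end{equation}

The relations (\ref{quasicentral}) also hold for $s_n$ and $t_n$, by continuous functional calculus. So, for every elementary operator $L$ occurring in the $C_j$ and every $w\in\CS$ with continuous orbit map,
$$\Vert L(s_nws_n)-s_nL(w)s_n\Vert\to0,\qquad\Vert L(t_nwt_n)-t_nL(w)t_n\Vert\to0.$$
Likewise, $\Vert m-s_nms_n-t_nmt_n\Vert\to0$ for $m\in M\cap D$. Combining this with (\ref{Kadison}), and writing $o(1)$ for terms that tend to $0$ in norm, we obtain
\begin{align*}
C_j(v_n)&\leq s_nC_j(f)s_n+t_nC_j(x)t_n+o(1)\\
&\leq s_nr_js_n-2\theta(s_n^2+t_n^2)+o(1)\\
&=-2\theta+o(1).
\end{align*}
The last line uses that $r_j\in\CJ\cap D$. Hence $C_j(v_n)\leq-\theta$ for all large $n$.

Condition (iii) is empty in setting (M). In setting (G), the algebras are commutative and $v_n=(1-e_n)f+e_nx$. The elements
$$\rho_g=\big(|g\cdot f-f|-\Vert g\cdot x-x\Vert\big)_+\qquad(g\in K)$$
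form a compact subset of $\CJ\cap D$, and
$$|g\cdot v_n-v_n|\leq\Vert g\cdot x-x\Vert+(1-e_n)\rho_g+2\Vert g\cdot e_n-e_n\Vert.$$
So $v_n$ satisfies (iii) for all large $n$.

Fix a large $n$. Every coordinate of the sequence $v_n$ belongs to $\FB$ and satisfies (ii) and (iii). By Lemma \ref{lifting}(i), all but finitely many coordinates also satisfy (i).
\end{proof}

We also need the argument behind the known direction, which goes back to \cite{NS13,HK24,Hou24}.

\begin{lemma}\label{known}
Let $\CX$ be uniquely stationary, with $\CX_0$ as in Definition \ref{def us}. Let $(\CA,\varphi_\CA)$ be a possibly non-separable stationary extension. Then every morphism $\Psi:\CX_0\to\CA$ extends to an embedding $\CX\to\CA$.
\end{lemma}
\begin{proof}
By (P2), there is a morphism $\Phi:\CA^c\to\CN$ with $\zeta\circ\Phi=\varphi_\CA$. The composition $\Phi\circ\Psi$ is the inclusion of $\CX_0$. For $x\in\CX_0$, Kadison's inequality gives
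$$\zeta(x^*x)\leq\varphi_\CA(\Psi(x)^*\Psi(x))\leq\varphi_\CA(\Psi(x^*x))=\zeta(x^*x).$$
As $\varphi_\CA$ is faithful, $\Psi$ is a $*$-homomorphism. It preserves normal faithful states, so it extends normally to $\CX$.
\end{proof}

\begin{theorem}\label{JK}
For a boundary $\CX$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\CX$ is uniquely stationary;
\item[(ii)] for every stationary hyperstate $\psi$ on $\CX^c$, normal or not, $\CX$ embeds in $(\CX^c)_\psi$;
\item[(iii)] condition {\rm(\ref{R})} holds.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Apply Lemma \ref{known} to the morphism of Lemma \ref{completion}(i).

(ii)$\Rightarrow$(iii): Let $\Phi\in\CE$ and $x\in\FB$. Put $\psi=\zeta\circ\Phi$, keep the notation of Lemma \ref{completion}, and let $\iota:\CX\to(\CX^c)_\psi$ be an embedding. By Kaplansky's density theorem, there is a net $y_\alpha\in\FB$ with $\pi(y_\alpha)\to\iota(x)$ strongly. For every elementary operator $L$,
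$$\zeta(L(\Phi(y_\alpha)))=\tilde\psi\big(L(p\pi(y_\alpha)p)\big)\to\tilde\psi\big(L(\iota(x))\big)=\zeta(L(x)).$$
By (P1), $\Phi(y_\alpha)\to x$ in the weak$^*$ topology. Moreover,
$$\zeta(\Phi(y_\alpha^2))=\Vert\pi(y_\alpha)\xi\Vert^2\to\Vert\iota(x)\xi\Vert^2=\zeta(x^2).$$
The first line of (\ref{def d}) now shows that $d_\Phi(y_\alpha,x)\to0$.

(iii)$\Rightarrow$(i): Let $\CT$ be the set of $x\in\CX^c$ that are fixed by every $\Phi\in\CE$ and lie in the multiplicative domain of every $\Phi\in\CE$. This is a $G$-invariant C$^*$-algebra containing $M$. We first prove that it is weakly dense in $\CX$.

Let $x_0\in\FB$ and $0<\delta<1$. Choose $\epsilon_k>0$ with $\sum_{k\geq0}\epsilon_k^{1/2}<\delta$, and fix a compact neighborhood $K$ of the identity in $G$. We construct elements $x_k\in\FB$ and constraints $C_k$ such that, for every $k\geq0$:
\begin{itemize}
\item[(a)] $C_1(x_k),\dots,C_k(x_k)$ are bounded above by a negative scalar;
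\item[(b)] $d(x_{k+1},x_k)<\epsilon_k$;
\item[(c)] $\Vert g\cdot x_{k+1}-x_{k+1}\Vert\leq\Vert g\cdot x_k-x_k\Vert+\epsilon_k$ for $g\in K$;
\item[(d)] every $y\in\FB$ with $C_{k+1}(y)\leq0$ satisfies $d(y,x_k)\leq5\epsilon_k$.
\end{itemize}
Condition (a) is empty for $k=0$. Suppose that $x_k$ and $C_1,\dots,C_k$ satisfy (a). Lemma \ref{gluing} gives $x_{k+1}$ satisfying (b) and (c), at which $C_1,\dots,C_k$ are still bounded above by a negative scalar. Lemma \ref{certificate}, applied with $(y_0,x)=(x_{k+1},x_k)$, gives $C_{k+1}$ satisfying (d) and $C_{k+1}(x_{k+1})\leq-\epsilon_k$. Thus (a) holds for $k+1$, and the construction continues.

By (b) and (\ref{d dominates}), the bounded sequence $(x_k)$ is Cauchy for $\Vert\cdot\Vert_\zeta$. So it converges strongly to a self-adjoint contraction $x\in\CX$ with $\Vert x-x_0\Vert_\zeta<\delta$. By (c),
$$\Vert g\cdot x-x\Vert\leq\Vert g\cdot x_k-x_k\Vert+\sum_{l\geq k}\epsilon_l\qquad(g\in K,\ k\geq0),$$
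and hence $x\in\FB$. By (a), $C_k(x)\leq0$ for every $k$. So (d) gives $d_\Phi(x,x_k)\leq5\epsilon_k$ for all $k$ and all $\Phi\in\CE$. Letting $k\to\infty$ in the second line of (\ref{def d}), we obtain $d_\Phi(x,x)=0$. Thus $x\in\CT$. Since $x_0$ and $\delta$ were arbitrary, $\CT$ is weakly dense.

In setting (M), put $\CX_0=\CT$. In setting (G), let $\CX_0\subset\CT$ be a separable unital $G$-invariant C$^*$-subalgebra that is still weakly dense. One exists because $\CX$ has separable predual and $G$ is second countable.

Let $\psi_0$ be a stationary hyperstate on $\CX_0$, and extend it to a state $\omega$ on $\CX^c$. A cluster point $\psi$ of $\frac1n\sum_{j=1}^nP^j\omega$ is a stationary hyperstate that still extends $\psi_0$. By (P2), $\psi=\zeta\circ\Phi$ for some $\Phi\in\CE$. Since $\Phi$ fixes $\CX_0$ pointwise, $\psi_0=\zeta|_{\CX_0}$.
\end{proof}

We can now prove Theorems \ref{Thm A} and \ref{Thm B}. The last sentence of Theorem \ref{Thm B} follows from the discussion after Definition \ref{def wa}.

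\begin{theorem}\label{main}
In either setting, the following conditions are equivalent:
\begin{itemize}
\item[(i)] the Poisson boundary $\CN$ is uniquely stationary;
\item[(ii)] $\CN$ embeds in every weakly amenable stationary extension.
\end{itemize}
If $h(\CN)<\infty$, they are also equivalent to:
\begin{itemize}
\item[(iii)] $h_\wa=h(\CN)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): This is Lemma \ref{known}.

(ii)$\Rightarrow$(i): Let $\psi$ be a stationary hyperstate on $\CN^c$, and let $\CA\subset(\CN^c)_\psi$ be the separable extension of Lemma \ref{completion}(ii). Every object admits a morphism into $\CN^c$. Composing it with the morphism $\CN^c\to(\CN^c)_\psi$ and with the conditional expectation onto $\CA$, we see that $\CA$ is weakly amenable. So $\CN$ embeds in $\CA$, and hence in $(\CN^c)_\psi$. Theorem \ref{JK} applies with $\CX=\CN$.

(ii)$\Leftrightarrow$(iii): This follows from (E1).
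\end{proof}

\begin{remark}
Theorem \ref{main} does not extend to all boundaries, which explains the form of Theorem \ref{JK}(ii). Consider simple random walk on $F_4$, whose Poisson boundary is uniquely stationary. The Poisson boundary of the quotient $\Z/2\wr\Z^3$ is then a factor of every weakly amenable stationary $F_4$-space. However, it is non-trivial \cite{KV83} and $F_4$ acts on it through an amenable group, so it is not uniquely stationary.

We do not know whether weak amenability can be replaced by amenability in Theorem \ref{main} in general. Nor do we know whether it suffices in (ii) to test the weakly amenable subalgebras of $\CN$.
\end{remark}

\section{Minimal entropy and uniquely stationary Poisson boundaries}

In this section, $G$ denotes a countable group. We first prove Theorem \ref{Thm C}, and then turn to examples.

\begin{theorem}\label{formula}
Let $\mu\in\prob(G)$ be generating, with $H(\mu)<\infty$. Put
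$$c_n=\inf_\eta\big(H(\mu^{*n}*\eta)-H(\eta)\big),$$
where $\eta$ runs over the finitely supported probability measures on $G$. Then
$$h_\wa(\mu)=\lim_{n\to\infty}\frac{c_n}n=\sup_{n\geq1}\frac{c_n}n,$$
and the infimum defining $h_\wa(\mu)$ is attained. The Poisson boundary is uniquely stationary if and only if $H(\mu^{*n})-c_n=o(n)$.
\end{theorem}
\begin{proof}
For $m\in\prob(G)$ and a Radon probability measure $\omega$ on $\beta G$, put
$$I_m(\omega)=\sum_gm(g)\,D(g\omega\,\Vert\,m*\omega),$$
where $D$ is the relative entropy. Since $D$ is nonnegative, jointly convex and weak$^*$ lower semicontinuous, $I_m$ is convex and lower semicontinuous. If $m$ and $\eta\in\prob(G)$ have finite entropy, then $I_m(\eta)=H(m*\eta)-H(\eta)$. If $\omega$ is stationary, then $I_\mu(\omega)$ is its Furstenberg entropy.

\emph{Upper bound.} Choose a finitely supported $\eta_n$ with $H(\mu^{*n}*\eta_n)-H(\eta_n)\leq c_n+1$, and put $\omega_n=\frac1n\sum_{k=0}^{n-1}\mu^{*k}*\eta_n$. By convexity and telescoping,
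$$I_\mu(\omega_n)\leq\frac1n\sum_{k=0}^{n-1}\big(H(\mu^{*(k+1)}*\eta_n)-H(\mu^{*k}*\eta_n)\big)\leq\frac{c_n+1}n.$$
Take a cluster point $\omega$ of $(\omega_n)$ along a subsequence realizing $\liminf c_n/n$. It is stationary, and $I_\mu(\omega)\leq\liminf c_n/n$. Lemma \ref{completion}(ii), applied to $\omega$ on $\ell^\infty(G)$, gives a $(G,\mu)$-space $Y$ of entropy $I_\mu(\omega)$ with a morphism $\ell^\infty(G)\to L^\infty(Y)$. This space is weakly amenable.

\emph{Lower bound.} It remains to show that $c_n\leq n\,h_\mu(Y,\nu_Y)$ for every $n$ and every weakly amenable $(G,\mu)$-space $(Y,\nu_Y)$. Put $m=\mu^{*n}$ and fix $0<\delta<1$. Below, $g$ runs over the support of $m$.

Let $\CQ$ be the set of families $q=(q_g)$ of nonnegative functions on $G$ with $\sum_gq_g\leq1$. It is convex, and compact for pointwise convergence. Write $q^\delta_g=(1-\delta)q_g+\delta m(g)$. For finitely supported $\eta\in\prob(G)$, put
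$$u(q,\eta)=\sum_{g,y}m(g)\eta(y)\log\frac{q^\delta_g(gy)}{m(g)}.$$
The logarithm lies between $\log\delta$ and $-\log m(g)$, and $H(m)<\infty$. So $u$ is continuous and concave in $q$, and affine in $\eta$. Given $\eta$, take
$$q_g(x)=\frac{m(g)\eta(g^{-1}x)}{(m*\eta)(x)},$$
with the value $0$ where the denominator vanishes. Then $u(q,\eta)\geq I_m(\eta)+\log(1-\delta)$. By the minimax theorem, there is a single $q\in\CQ$ such that
\begin{equation}\label{decoder}
\sum_gm(g)\log\frac{q^\delta_g(gy)}{m(g)}\geq c_n+\log(1-\delta)\qquad\mbox{for all }y\in G.
\end{equation}
This series converges uniformly in $y$.

Let $\Psi:\ell^\infty(G)\to L^\infty(Y)$ be a morphism, and put $r_g=\d g\nu_Y/\d\nu_Y$. Apply $\Psi$ to (\ref{decoder}), use Jensen's inequality $\Psi(\log q_g^\delta)\leq\log\Psi(q_g^\delta)$, and integrate against $\nu_Y$. This gives
$$c_n+\log(1-\delta)\leq\sum_gm(g)\int_Yr_g\log\frac{\Psi(q_g^\delta)}{m(g)}\,\d\nu_Y.$$
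By (E2), $n\,h_\mu(Y,\nu_Y)=\sum_gm(g)\int_Yr_g\log r_g\,\d\nu_Y$. Subtracting, and using $\log t\leq t-1$, we get
$$c_n+\log(1-\delta)-n\,h_\mu(Y,\nu_Y)\leq\sum_g\int_Y\big(\Psi(q_g^\delta)-m(g)r_g\big)\,\d\nu_Y\leq0.$$
The last inequality holds because every finite partial sum of the $\Psi(q_g^\delta)$ is at most $1$. Letting $\delta\to0$ proves the lower bound.

The two bounds give the formula, and they show that the space found in the first part attains $h_\wa(\mu)$. The last assertion follows from Theorem \ref{main} and (E3).
\end{proof}

Let $\lambda$ be the left regular representation. Recall that $G$ has the \textbf{rapid decay property} with respect to a length function $|\cdot|$ if there are constants $C\geq1$ and $s\geq0$ such that
\begin{equation}\label{RD}
\Vert\lambda(f)\Vert\leq\Vert wf\Vert_2\quad(f\in\C[G]),\qquad\mbox{where }w(g)=C(1+|g|)^s.
\end{equation}
In that case $G\times G$ has the rapid decay property as well, for the sum of the two lengths \cite{Jol90}. The entropy estimate in the next proof is close to that of \cite{ALSW24}.

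\begin{corollary}\label{RD for G}
Assume that $G$ has the rapid decay property. Let $\mu\in\prob(G)$ be generating, with $H(\mu)<\infty$ and $\sum_g\mu(g)\log(1+|g|)<\infty$. Then the Poisson boundary of $(G,\mu)$ is uniquely stationary.
\end{corollary}
\begin{proof}
Put $m=\mu^{*n}$ and $f=m^{1/2}/w$, and let $\eta\in\prob(G)$ be finitely supported. By Jensen's inequality,
\begin{align*}
&\frac12\big(H(m)+H(\eta)-H(m*\eta)\big)-\sum_gm(g)\log w(g)\\
&\qquad=\sum_{g,y}m(g)\eta(y)\log\frac{(m*\eta)(gy)^{1/2}}{m(g)^{1/2}\eta(y)^{1/2}w(g)}\\
&\qquad\leq\log\sum_{g,y}f(g)\,\eta(y)^{1/2}(m*\eta)(gy)^{1/2}.
\end{align*}
The functions $\eta^{1/2}$ and $(m*\eta)^{1/2}$ are unit vectors in $\ell^2(G)$. So (\ref{RD}), applied to finite truncations of $f$, bounds the last sum by $\Vert wf\Vert_2=1$. Therefore
$$H(\mu^{*n})-c_n\leq2\sum_g\mu^{*n}(g)\log w(g).$$
For independent $g_1,\dots,g_n$ of law $\mu$, we have
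$$\log(1+|g_1\cdots g_n|)\leq\log n+\max_{k\leq n}\log(1+|g_k|).$$
The maximum of $n$ identically distributed integrable variables has expectation $o(n)$. Hence $H(\mu^{*n})-c_n=o(n)$, and Theorem \ref{formula} applies.
\end{proof}

In particular, the maximal amenability theorem \cite[Corollary 4.17]{HK24} and the rigidity theorem \cite[Theorem A]{Hou24} hold for all these random walks. Some assumption on $\mu$ is necessary. Chawla and Frisch \cite{CF25} constructed a generating measure on $F_2$ whose Poisson boundary is strictly larger than the space of ends. It has a proper amenable factor, so it is not uniquely stationary.

For the noncommutative analogue, we use a theorem of Haagerup \cite[Chapter 23]{Pis20}. For any Hilbert space $\mathcal H$ and any $x_1,\dots,x_r\in B(\mathcal H)$,
\begin{equation}\label{Haagerup}
\Big\Vert\sum_kx_k\otimes\bar x_k\Big\Vert_{B(\mathcal H)\otimes_{\max}\overline{B(\mathcal H)}}=\Big\Vert\sum_kx_k\otimes\bar x_k\Big\Vert_{\min}.
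\end{equation}

\begin{corollary}\label{RD for M}
Assume that $G$ has the rapid decay property, and put $M=L(G)$. Let $\varphi=\sum_{k=1}^r\lag\,\cdot\,\hat z_k,\hat z_k\rag$ be a regular strongly generating hyperstate with $z_k\in\C[G]$. Then $(\CB_\varphi,\zeta)$ is uniquely stationary.
\end{corollary}
\begin{proof}
Let $(\CA,\varphi_\CA)$ be a weakly amenable $\varphi$-stationary W$^*$-extension. Represent it in standard form, with cyclic vector $\xi$, modular operator $\Delta$ and modular conjugation $J$.

Fix $n$. The range of the density operator of $\varphi^{*n}$ is spanned by the products of $n$ of the $z_k$. Diagonalizing this operator, write
$$\varphi^{*n}=\sum_lp_l\lag\,\cdot\,\hat v_l,\hat v_l\rag.$$
Here the $p_l>0$ sum to $1$, and the $v_l\in\C[G]$ form a finite orthonormal family. They are supported in the ball of radius $Rn$, where $R$ depends only on $\varphi$.

Let $\sigma_l$ be the spectral measure of $\Delta$ at the unit vector $v_l\xi$. By (E2) and Jensen's inequality,
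\begin{align*}
H(\varphi^{*n})-n\,h_\varphi(\CA,\varphi_\CA)&=2\sum_lp_l\int\log(t/p_l)^{1/2}\,\d\sigma_l(t)\\
&\leq2\log\sum_lp_l^{1/2}\lag\Delta^{1/2}v_l\xi,v_l\xi\rag\\
&=2\log\Big\lag\sum_lp_l^{1/2}v_l^*Jv_l^*J\xi,\xi\Big\rag.
\end{align*}
Put $T_n=\sum_lp_l^{1/2}v_l\otimes\bar v_l$. The map $a\otimes\bar b\mapsto aJbJ$ is a representation of $\CA\otimes_{\max}\bar\CA$. So the last inner product is at most the norm of $T_n$ in this algebra.

By weak amenability, there is a ucp map $\Psi:B(L^2(M))\to\CA$ that is the identity on $M$. The map $\Psi\otimes\bar\Psi$ is contractive for the maximal norms and fixes $T_n$. By (\ref{Haagerup}), we conclude that
$$H(\varphi^{*n})-n\,h_\varphi(\CA,\varphi_\CA)\leq2\log\Vert T_n\Vert_{\min}.$$

Now $\Vert T_n\Vert_{\min}$ is the norm, in the regular representation of $G\times G$, of the function $(g,g')\mapsto\sum_lp_l^{1/2}v_l(g)\overline{v_l(g')}$. This function has $\ell^2$-norm $1$ and is supported in the ball of radius $2Rn$. By rapid decay for $G\times G$, $\Vert T_n\Vert_{\min}$ grows at most polynomially. Dividing by $n$ and using (E3), we get
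$$h_\varphi(\CA,\varphi_\CA)\geq h_\varphi(\CB_\varphi,\zeta).$$
The right side is finite, since $\varphi$ has finite rank. Theorem \ref{main} applies.
\end{proof}

Such hyperstates need not be diagonal in the group basis. For example, let $a\in G$ have infinite order, and let $\mu$ be a finitely supported generating measure charging $e$, $a$ and $a^2$. In the diagonal matrix of $\mu$, insert a small $\epsilon>0$ at the positions $(e,a)$ and $(a,e)$, and insert $-\epsilon$ at $(a,a^2)$ and $(a^2,a)$. The new entries cancel in both $\sum z_k^*z_k$ and $\sum z_kz_k^*$, and the range of the matrix is unchanged. So the result is the density operator of a regular strongly generating hyperstate.

We end with an example in which the criterion fails.

\begin{corollary}\label{wreath}
Let $G=F_2\wr\Z^3$, and let $\mu\in\prob(G)$ be finitely supported and generating. If a compact metrizable $G$-space $X$ carries a unique stationary probability measure $\nu$, then $\nu$ is invariant. Moreover,
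$$0=h_\us(\mu)<h_\wa(\mu)=h_\am(\mu)<h(\mu).$$
\end{corollary}
\begin{proof}
Write $F_2=\lag a,b\rag$ and $N=\bigoplus_{\Z^3}F_2$. The projected walk on $\Z^3$ is transient, so each lamp changes only finitely often. The law of the final configuration makes $\Omega=F_2^{\Z^3}$ a factor of $B$, as in \cite{KV83}. It has the further factors
$$\Omega_a=(F_2/\lag a\rag)^{\Z^3},\qquad\Omega_b=(F_2/\lag b\rag)^{\Z^3}.$$

We claim that $\Omega_a$ is weakly amenable. Let $A$ be an object and $S\subset\Z^3$ be finite. The amenable group $\lag a\rag^S$ fixes a state on $A$. This gives an $F_2^S$-equivariant ucp map
$$A\to\ell^\infty\big((F_2/\lag a\rag)^S\big)\subset L^\infty(\Omega_a).$$
Letting $S$ grow, we see that the compact convex set of $N$-equivariant ucp maps $A\to L^\infty(\Omega_a)$ is non-empty. The group $\Z^3$ acts on this set by conjugation and has a fixed point. This proves the claim. The same argument applies to $\Omega_b$.

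By (P2), there is exactly one morphism $\Phi:C(X)\to L^\infty(B)$. By the claim, its range lies in $L^\infty(\Omega_a)\cap L^\infty(\Omega_b)$. We show that this intersection is $\C$.

For $z\in\Z^3$ and $s\in F_2$, let $R_{z,s}:\Omega\to\Omega$ multiply the coordinate at $z$ by $s$ on the right. On the set where this coordinate equals $t$, the map $R_{z,s}$ agrees with the element of $N$ that has the value $tst^{-1}$ at $z$ and is trivial elsewhere. In particular, $R_{z,s}$ is nonsingular. A function in the intersection is invariant under $R_{z,a}$ and $R_{z,b}$, hence under all $R_{z,s}$, and hence under $N$. Its Poisson transform is then a bounded harmonic function on $G/N=\Z^3$, which is constant by the Choquet--Deny theorem.

Thus $\Phi$ takes scalar values, and $\nu=\zeta\circ\Phi$ is invariant. This proves that $h_\us(\mu)=0$.

By Theorem \ref{formula}, some weakly amenable space $(Y,\nu_Y)$ attains $h_\wa(\mu)$. If its entropy were zero, $\nu_Y$ would be invariant. Composing it with a morphism $\ell^\infty(G)\to L^\infty(Y)$ would give an invariant mean on $G$, which is impossible. So $h_\wa(\mu)>0$. The group $G$ is exact, so $h_\wa(\mu)=h_\am(\mu)$.

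Finally, $h(\mu)\geq h_\wa(\mu)>h_\us(\mu)$, so the Poisson boundary is not uniquely stationary. By Theorem \ref{main}, $h_\wa(\mu)<h(\mu)$.
\end{proof}

\end{document}
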